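\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\Lc}{\operatorname{Lc}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\vecspan}{\operatorname{span}}

\begin{document}

\title[Rigidity and dependence on the field]{Rigidity and dependence on the field for Leavitt labelled path algebras}
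\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much of a labelled space is remembered by its Leavitt labelled path algebra when the diagonal is not specified. For finitely generated labelled spaces that satisfy a separation condition, we prove that the graded algebra determines the graded groupoid, over every field. This fails without separation: we construct two labelled spaces with non-isomorphic groupoids whose algebras are simple, finitely generated, and graded isomorphic over every field of characteristic different from two. We also construct two labelled spaces whose algebras over a field are isomorphic if and only if the characteristic is not two.
\end{abstract}

\maketitle

\section{Introduction}

Leavitt labelled path algebras were introduced by Boava, de Castro, Gon\c{c}alves and van Wyk in \cite{BCGW}. They extend Leavitt path algebras from shifts of finite type to much more general symbolic systems. Each of them is the Steinberg algebra of a groupoid, and \cite[Corollary~6.4]{BCGW} shows that the groupoid can be recovered from the algebra together with its diagonal subalgebra. Graded results of the same kind are proved in \cite{CR}. The diagonal is extra data, however, and for classification one wants to know what the algebra remembers on its own.

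For finite graphs, the graded form of this problem was recently solved by Bilich and Dor-On \cite{BD}. They prove that the Leavitt path algebras of two finite essential graphs are graded Morita equivalent exactly when the adjacency matrices are strong shift equivalent, that is, when the edge shifts are conjugate. No diagonal is needed, and the answer is the same over all fields. This raises two questions for labelled spaces. Does the graded algebra determine the groupoid? Is the isomorphism class of the algebra independent of the field? We show that both questions have a positive answer, in the graded setting, for a large class of labelled spaces, and that both have a negative answer in general.

The dividing condition is a Hausdorff property, which we call \emph{separation}. It asks that two labelled paths of equal length which have the same source at one vertex have the same source at all nearby vertices. For separated, finitely generated labelled spaces, a graded isomorphism of algebras forces a graded isomorphism of groupoids (Theorem~\ref{thm:rigid}). When separation fails, new isomorphisms appear as soon as $2$ is invertible. They can change the parity of the permutation by which a periodic orbit acts on the nearby vertices. We use them to obtain simple, finitely generated algebras that are graded isomorphic although their groupoids are not isomorphic (Theorem~\ref{thm:simple}), and two labelled spaces whose algebras are isomorphic over a field $k$ precisely when $\operatorname{char}k\neq2$ (Theorem~\ref{thm:field}).

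Our proofs use two earlier ideas. The first, taken from \cite{BD}, is to read a strong shift equivalence from the Jordan--H\"older multiplicities along a chain of subalgebras. The chain in \cite{BD} consists of intersections of finite-dimensional algebras. Here the vertices form a Stone space, so we build the chain differently and prove that its simple modules and their multiplicities vary continuously. The second idea is that of a quantum bijection whose square is classical. Musto, Reutter and Verdon \cite{MRV} associate such bijections with groups of central type, and a related phenomenon occurs in the example of Kodiyalam and Sunder \cite{KS} of different group--subgroup pairs with isomorphic subfactors.

Our counterexamples are labelled spaces with an infinite vertex space that is not discrete. We do not settle the ungraded versions of the two questions for Leavitt path algebras of graphs, such as the algebraic Kirchberg--Phillips question of \cite{ALPS}.

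The paper is arranged as follows.

Section~\ref{sec:prelim} describes labelled spaces by means of Stone duality, defines separation, and collects the facts we need about the degree zero part of the algebra and about groupoids.

In Section~\ref{sec:rigid} we prove the rigidity theorem. It implies that, for separated and finitely generated labelled spaces, graded isomorphism does not depend on the field (Corollary~\ref{cor:indep}).

Section~\ref{sec:clifford} contains the construction of the new isomorphisms from nine anticommuting matrices (Proposition~\ref{prop:iso}). It is independent of Section~\ref{sec:rigid}.

In Section~\ref{sec:simple} we apply the construction to simple algebras, and distinguish their groupoids by the periodic points that accumulate at a given one.

Finally, in Section~\ref{sec:field} we apply it to a second pair of labelled spaces, and distinguish their algebras in characteristic two by means of outer derivations.

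\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is a field and $\N=\{0,1,2,\ldots\}$. Algebras, subalgebras and homomorphisms are unital and $k$-linear. A \emph{Stone space} is a compact, Hausdorff, totally disconnected space, and $\Lc(\Omega,k)$ is the algebra of locally constant functions on $\Omega$.

\subsection{Labelled spaces and their algebras}

We follow the terminology of \cite{BCGW}. \emph{All labelled spaces in this paper are normal, have a finite alphabet $\mathcal A$, and have an underlying graph without sinks or sources.} The accommodating family $\B$ is then a Boolean algebra with top element $\bigcup_a r(a)$, and all of its non-empty elements are regular.

Let $\Omega$ be the Stone dual of $\B$, and identify $\B$ with the clopen subsets of $\Omega$. For a letter $a$, let $\Omega_a$ be the clopen set $r(a)$. The map $A\mapsto r(A,a)$ is a Boolean homomorphism, so there is a continuous map
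\[
\phi_a:\Omega_a\to\Omega\qquad\text{such that}\qquad r(A,a)=\phi_a^{-1}(A).
\]
The domains of these maps cover $\Omega$, and so do their images. Conversely, every finite family of continuous maps with non-empty clopen domains and these two covering properties defines a labelled space. Its vertex set is $\Omega$, its accommodating family consists of the clopen sets, and it has an edge labelled $a$ from $\phi_a(\omega)$ to $\omega$ for each $\omega\in\Omega_a$. For a word $\alpha=a_1\cdots a_n$, put $\phi_\alpha=\phi_{a_1}\circ\cdots\circ\phi_{a_n}$, and let $\Omega_\alpha$ be its domain.

By \cite[Definition~3.1 and Lemma~4.12]{BCGW}, the Leavitt labelled path algebra $L$ is the universal algebra generated by $F_0=\Lc(\Omega,k)$ and elements $s_a,s_a^*$ such that
\begin{equation}\label{eq:rel}
s_a^*s_b=\delta_{ab}\,q_a,\qquad \sum_a s_as_a^*=1,\qquad fs_a=s_a(f\circ\phi_a),\qquad s_a^*f=(f\circ\phi_a)s_a^*
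\end{equation}
for $f\in F_0$. Here $q_a$ is the characteristic function of $\Omega_a$, and $f\circ\phi_a$ is extended by zero. The algebra is $\Z$-graded, with $F_0$, $s_a$ and $s_a^*$ in degrees $0$, $1$ and $-1$. Its \emph{diagonal} is the span of the elements $s_\alpha fs_\alpha^*$.

\begin{definition}
A labelled space is \emph{finitely generated} if $\B$ is generated by finitely many sets under Boolean operations and relative ranges. It is \emph{separated} if, for all words $\alpha,\beta$ of the same length, the set
\[
\{\omega\in\Omega_\alpha\cap\Omega_\beta\mid\phi_\alpha(\omega)=\phi_\beta(\omega)\}
\]
is open.
\end{definition}

\begin{example}
A labelled space is finitely generated whenever $\B$ is the smallest normal accommodating family of its labelled graph. It is separated in each of the following cases.
\begin{enumerate}[(i)]
\item The family $\B$ is finite, as it is for finite graphs and for finite presentations of sofic shifts.
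\item The maps $\phi_a$ are injective and have pairwise disjoint images. Distinct words of the same length then never have the same source.
\item The maps $\phi_a$ are restrictions of elements of a group that acts freely on $\Omega$. Each of the sets above is then empty or equal to $\Omega_\alpha\cap\Omega_\beta$.
\end{enumerate}
\end{example}

\subsection{The degree zero part}\label{sub:core}

For $n\in\N$, let
\[
F_n=\vecspan\{s_\alpha f s_\beta^*\mid |\alpha|=|\beta|=n,\ f\in F_0\}.
\]
These algebras form an increasing sequence whose union is $L_0$. The map $c\mapsto(s_\alpha^*cs_\beta)_{\alpha,\beta}$ identifies $F_n$ with a full corner of a matrix algebra over $F_0$. Hence every finite subset of $F_n$ generates a finite-dimensional subalgebra, and the simple left $F_n$-modules are the pairwise non-isomorphic modules $V_n(\omega)$, $\omega\in\Omega$, defined as follows. The words $\alpha$ of length $n$ with $\omega\in\Omega_\alpha$ form a basis of $V_n(\omega)$, and $c$ acts by the matrix with entries $(s_\alpha^*cs_\beta)(\omega)$. In particular, $f\in F_0$ multiplies the basis vector $\alpha$ by $f(\phi_\alpha(\omega))$. Sorting words by their last letter gives
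\begin{equation}\label{eq:restrict}
V_{n+1}(\omega)\cong\bigoplus_{a\,:\,\omega\in\Omega_a}V_n(\phi_a(\omega))\qquad\text{as $F_n$-modules.}
\end{equation}
Since the images of the $\phi_a$ cover $\Omega$, every $V_n(\omega)$ is a summand of some $V_{n+1}(\omega')$.

\subsection{Correspondences and groupoids}

A \emph{correspondence} from a Stone space $\Omega$ to a Stone space $\Omega'$ is a Stone space $R$ of \emph{edges}, together with a continuous surjection $s:R\to\Omega$ and a surjective local homeomorphism $r:R\to\Omega'$. An isomorphism of correspondences is a homeomorphism compatible with $s$ and $r$. If $S$ is a correspondence from $\Omega'$ to $\Omega''$, then
\[
RS=\{(e,f)\in R\times S\mid r(e)=s(f)\}
\]
is a correspondence from $\Omega$ to $\Omega''$. A \emph{weight} on $\Omega$ is a locally constant function $d:\Omega\to\{1,2,\ldots\}$. It determines the weight $dR$ on $\Omega'$ given by $(dR)(\omega')=\sum_{r(e)=\omega'}d(s(e))$.

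Let $E$ be a correspondence from $\Omega$ to itself. Let $E^\infty$ be the space of sequences $x=e_1e_2\cdots$ with $r(e_i)=s(e_{i+1})$, and let $\sigma$ be the shift. The Deaconu--Renault groupoid of $E$ is
\[
\G(E)=\{(x,m-n,y)\mid m,n\in\N,\ \sigma^mx=\sigma^ny\}.
\]
For fixed $m$ and $n$, the triples with $\sigma^mx=\sigma^ny$ form an open subset, which carries the topology inherited from $E^\infty\times E^\infty$. The groupoid is graded by its middle coordinate. For a weight $d$, we let $\G(E,d)$ be the graded groupoid whose units are the pairs $(j,x)$ with $1\le j\le d(s(e_1))$, and whose arrows are the triples $((j,x),l,(j',y))$ with $(x,l,y)\in\G(E)$. Thus $\G(E,1)=\G(E)$.

A labelled space gives the correspondence $E=\{(a,\omega)\mid\omega\in\Omega_a\}$, with $s(a,\omega)=\phi_a(\omega)$ and $r(a,\omega)=\omega$. By \cite[Theorem~2.4]{BCGW}, its tight spectrum is $E^\infty$. The transformation groupoid used in \cite{BCGW} is isomorphic to $\G(E)$, see \cite[Section~5]{CW}. We call $\G(E)$ \emph{the groupoid of the labelled space}. By \cite[Theorem~6.1]{BCGW}, $L$ is graded isomorphic to the Steinberg algebra $A_k(\G(E))$, and the diagonal corresponds to $\Lc(E^\infty,k)$.

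The next lemma is a weighted form of Williams's construction \cite{Wil}; compare \cite{Brix}.

\begin{lemma}\label{lem:sse}
Let $R$ be a correspondence from $\Omega$ to $\Omega'$, let $S$ be a correspondence from $\Omega'$ to $\Omega$, and let $d$ be a weight on $\Omega$. Then $\G(RS,d)\cong\G(SR,dR)$ as graded topological groupoids. In particular, $\G(E,d)\cong\G(E,dE)$.
\end{lemma}

\begin{proof}
The set $\{(j,e)\mid e\in R,\ 1\le j\le d(s(e))\}$ is a finite covering of $\Omega'$, with $(dR)(\omega')$ points over $\omega'$. Finite coverings of Stone spaces are trivial over a clopen partition, so we can number each fibre in a locally constant way. Write $\langle j,e\rangle$ for the number of $(j,e)$. Then
\[
(j,\ e_1f_1e_2f_2\cdots)\longmapsto(\langle j,e_1\rangle,\ f_1e_2f_2e_3\cdots)
\]
is a homeomorphism of unit spaces. Suppose that it sends the paths $x,y$ to $x',y'$. If $\sigma^mx=\sigma^ny$, then $\sigma^mx'=\sigma^ny'$, and this in turn implies $\sigma^{m+1}x=\sigma^{n+1}y$. So the map extends to a graded isomorphism of topological groupoids. For the last statement, take $R=E$ and let $S$ be the identity correspondence.
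\end{proof}

\section{Graded isomorphisms of separated labelled spaces}\label{sec:rigid}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:rigid}
Let $k$ be a field. For two separated, finitely generated labelled spaces, with algebras $L$ and $L'$ over $k$, the following are equivalent:
\begin{enumerate}[(i)]
\item There is a graded isomorphism $L\to L'$.
\item There is a graded isomorphism $L\to L'$ that maps the diagonal onto the diagonal.
\item The groupoids of the two labelled spaces are isomorphic as graded topological groupoids.
\end{enumerate}
\end{theorem}

The Steinberg algebra description shows that (iii) implies (ii), and clearly (ii) implies (i). To prove that (i) implies (iii) we may extend scalars. So, for the rest of this section, $k$ is algebraically closed. In the next three lemmas we fix one separated labelled space.

\begin{definition}
A subalgebra $K$ of some $F_N$ is \emph{tame} if, for every $M\ge N$, there is a finite-dimensional subalgebra $K^0\subseteq K$ that has the same image as $K$ in $\End V_M(\omega)$ for every $\omega\in\Omega$.
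\end{definition}

By \eqref{eq:restrict}, it is enough to check this for large $M$. Notice that $K^0$ may be replaced by any larger finite-dimensional subalgebra of $K$. Notice also that $K^0$ and $K$ have the same image on every $K$-subquotient of $V_M(\omega)$.

For $F_0\subseteq K\subseteq F_N$, put
\[
K^+=\sum_{a,b}s_aKs_b^*,
\]
and let $K^-$ be the algebra generated by $F_0$ and the sets $s_a^*Ks_b$. Since $K$ contains every $q_a$, the space $K^+$ is a subalgebra of $F_{N+1}$. We have $F_n^+=F_{n+1}$ and $F_{n+1}^-=F_n$. Moreover,
\begin{equation}\label{eq:plusminus}
K\subseteq(K^-)^+,
\end{equation}
because $c=\sum_{a,b}s_a(s_a^*cs_b)s_b^*$ for every $c$.

\begin{lemma}\label{lem:tame}
The algebra $F_0$ is tame. If $K\supseteq F_0$ is tame, then so are $K^+$ and $K^-$. In particular, every $F_n$ is tame.
\end{lemma}

\begin{proof}
Fix $M$. By separation, the set of pairs $(\phi_\alpha(\omega),\phi_\beta(\omega))$ with $|\alpha|=|\beta|=M$ and $\phi_\alpha(\omega)\ne\phi_\beta(\omega)$ is a compact subset of $\Omega\times\Omega$. It misses the diagonal, so some finite clopen partition of $\Omega$ separates all of these pairs. The functions that are constant on the parts of this partition have the same image as $F_0$ in each $\End V_M(\omega)$.

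Now let $K$ be tame and let $M$ be large. Sort the basis of $V_{M+1}(\omega)$ by first letters. The matrix of $s_acs_b^*$ on $V_{M+1}(\omega)$ then has at most one non-zero block, which is a submatrix of the matrix of $c$ on $V_M(\omega)$. Similarly, the matrix of $s_a^*cs_b$ on $V_M(\omega)$ is the $(a,b)$ block of the matrix of $c$ on $V_{M+1}(\omega)$, padded with zeros.

Choose $K^0$ that works for $M+1$, and hence for $M$. The finite-dimensional algebra generated by the sets $s_aK^0s_b^*$ then works for $K^+$. The one generated by the sets $s_a^*K^0s_b$ and a suitable finite-dimensional subalgebra of $F_0$ works for $K^-$.
\end{proof}

For a tame algebra $K$, let $\Omega_K$ be the set of isomorphism classes of composition factors of the $K$-modules $V_M(\omega)$, $\omega\in\Omega$. By \eqref{eq:restrict}, this set does not depend on $M$. We give it the weakest topology in which all the functions $S\mapsto\tr(c|S)$, $c\in K$, are locally constant. Over an algebraically closed field, a finite-dimensional simple module is determined by its trace function. Hence $\Omega_K$ is Hausdorff and totally disconnected. The map $\omega\mapsto V_n(\omega)$ is a continuous bijection from $\Omega$ to $\Omega_{F_n}$, and is therefore a homeomorphism.

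For tame algebras $K\subseteq K'$, $T\in\Omega_K$ and $S\in\Omega_{K'}$, write $[S:T]$ for the multiplicity of $T$ as a composition factor of the $K$-module $S$.

\begin{lemma}\label{lem:corr}
Let $K\subseteq K'\subseteq K''$ be tame.
\begin{enumerate}[(i)]
\item $\Omega_K$ is a Stone space, and $d_K(S)=\dim S$ is a weight on it.
\item Up to isomorphism, there is exactly one correspondence $R(K,K')$ from $\Omega_K$ to $\Omega_{K'}$ that has $[S:T]$ edges from $T$ to $S$, for all $T$ and $S$.
\item $R(K,K')R(K',K'')\cong R(K,K'')$ and $d_{K'}=d_K\,R(K,K')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large $M$, and choose $K^0\subseteq K'^0$ as in the definition of tameness.

\medskip
{\bf Claim.} Every $S_0\in\Omega_{K'}$ has a clopen neighbourhood $U$ with the following property. There are continuous maps $t_1,\ldots,t_l:U\to\Omega_K$ and positive integers $m_1,\ldots,m_l$ such that, for every $S\in U$, the modules $t_i(S)$ are pairwise distinct and are the composition factors of $S$ over $K$, with multiplicities $m_i$.

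\smallskip
Proof. Every $S\in\Omega_{K'}$ is simple over $K'^0$, so its class as a $K'^0$-module is determined by the traces of a basis of $K'^0$. Hence the set $U$ of those $S$ that are isomorphic to $S_0$ over $K'^0$ is clopen.

The algebras $K$ and $K^0$ have the same image in $\End S$. So a composition series of $S$ over $K^0$ is one over $K$, and two of its factors are isomorphic over $K$ exactly when they are isomorphic over $K^0$. Let $T_1,\ldots,T_l$ be the composition factors of $S_0$ over $K^0$, with multiplicities $m_i$. For $S\in U$, define $t_i(S)$ to be the unique composition factor of $S$ over $K$ that restricts to $T_i$.

To prove continuity, take $c\in K$ and $S_1\in U$. Enlarge both $K^0$ and $K'^0$ by adjoining $c$. All $S$ near $S_1$ are isomorphic to $S_1$ over the enlarged $K'^0$. For such $S$, the modules $t_i(S)$ and $t_i(S_1)$ are isomorphic over the enlarged $K^0$, so $c$ has the same trace on both. $\lozenge$
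\medskip

(i) Apply the Claim to $K\subseteq F_M$. Since $\Omega_{F_M}$ is compact, $\Omega_K$ is a finite union of continuous images of compact sets, and so it is compact. The first paragraph of the proof of the Claim also shows that dimension is locally constant.

(ii) Let $\Gamma=\{(T,S)\mid[S:T]>0\}\subseteq\Omega_K\times\Omega_{K'}$. By the Claim, the part of $\Gamma$ over $U$ is the disjoint union of the graphs of the $t_i$. Hence $\Gamma$ is compact, $\Gamma\to\Omega_{K'}$ is a surjective local homeomorphism, and $[S:T]$ is locally constant on $\Gamma$. The projection to $\Omega_K$ is onto by the Jordan--H\"older theorem. Thus
\[
R(K,K')=\{(T,S,j)\mid(T,S)\in\Gamma,\ 1\le j\le[S:T]\}
\]
is a correspondence of the required kind.

Let $R$ be another one. The map $(s,r):R\to\Gamma$ is continuous, and both spaces are locally homeomorphic to $\Omega_{K'}$ in a compatible way. So it is a finite covering, with $[S:T]$ points over $(T,S)$. Numbering its fibres in a locally constant way gives $R\cong R(K,K')$.

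(iii) By the Jordan--H\"older theorem, both correspondences have the same number of edges between any two points, so (ii) applies. The formula for $d_{K'}$ expresses the additivity of dimension.
\end{proof}

\begin{lemma}\label{lem:plus}
Let $K\supseteq F_0$ be tame. There is a homeomorphism $\Omega_K\to\Omega_{K^+}$, $S\mapsto S^+$. If $K'\supseteq K$ is tame, then under these homeomorphisms $R(K^+,K'^+)\cong R(K,K')$.
\end{lemma}

\begin{proof}
The map $c\mapsto(s_a^*cs_b)_{a,b}$ identifies $K^+$ with the corner of $M_{\mathcal A}(K)$ defined by the diagonal matrix with entries $q_a$. This corner is full, because the sets $\Omega_a$ cover $\Omega$. So
\[
S\longmapsto S^+=\bigoplus_aq_aS
\]
is an equivalence of module categories. It commutes with restriction from $K'$ to $K$, and $V_M(\omega)^+\cong V_{M+1}(\omega)$. It therefore gives a bijection $\Omega_K\to\Omega_{K^+}$ that preserves multiplicities. This bijection is continuous because $\tr(c|S^+)=\sum_a\tr(s_a^*cs_a|S)$, and so it is a homeomorphism by compactness. Now apply Lemma~\ref{lem:corr}(ii).
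\end{proof}

From now on we identify $\Omega_{K^+}$ with $\Omega_K$. Then $E_K=R(K,K^+)$ is a correspondence from $\Omega_K$ to itself.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Assume (i), and identify $L$ with $L'$. We use primes for all objects that belong to the second labelled space. Tameness, and the operations $K^\pm$, refer to the first labelled space unless we say otherwise. Let
\[
H_m=\vecspan\{s'_\mu fs'^*_\nu\mid|\mu|=m+1,\ |\nu|=m,\ f\in F_0'\},
\]
and let $H_m^*$ be the analogous span with $|\mu|=m$ and $|\nu|=m+1$. These spaces increase with $m$, and exhaust $L_1$ and $L_{-1}$ respectively. They satisfy
\[
H_m^*F'_{m+1}H_m\subseteq F'_m\qquad\text{and}\qquad H_mF'_mH_m^*\subseteq F'_{m+1}.
\]
Choose $n$ such that $s_a\in H_n$ and $s_a^*\in H_n^*$ for all $a$, and such that $F'_n$ contains the characteristic functions of a finite generating family for $\B$. For $m\ge n$, we then have
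\begin{equation}\label{eq:compat}
s_a^*F'_{m+1}s_b\subseteq F'_m\qquad\text{and}\qquad\sum_{a,b}s_aF'_ms_b^*=F'_{m+1}.
\end{equation}
Put $C=F'_n$.

\medskip
{\bf Claim 1.} $F_0\subseteq C\subseteq F_N$ for some $N$. Moreover, every $F_M$ is contained in some $F'_{M'}$, and conversely.

\smallskip
Proof. By \eqref{eq:compat}, the subalgebra $F_0\cap C$ of $F_0$ is invariant under the maps $f\mapsto s_a^*fs_a=f\circ\phi_a$. It contains the chosen generators, so it is all of $F_0$. By \eqref{eq:compat} again, $F_M\subseteq F'_{n+M}$ for all $M$. The remaining inclusions follow by exchanging the roles of the two labelled spaces. $\lozenge$

\medskip
{\bf Claim 2.} The algebra $C$ is tame, and $\omega'\mapsto V'_n(\omega')$ is a homeomorphism from $\Omega'$ to $\Omega_C$.

\smallskip
Proof. Given $M\ge N$, choose $M'$ and $M''$ with $F_M\subseteq F'_{M'}\subseteq F_{M''}$. Each $V_M(\omega)$ is a summand of some $V_{M''}(\omega_1)$. The composition factors of $V_{M''}(\omega_1)$ over $F'_{M'}$ have the form $V'_{M'}(\omega')$. Hence $V_M(\omega)$ is a subquotient of some $V'_{M'}(\omega')$ over $F_M$.

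By Lemma~\ref{lem:tame}, applied to the second labelled space, some finite-dimensional subalgebra of $C$ has the same image as $C$ on all the modules $V'_{M'}(\omega')$. It then has the same image on all the modules $V_M(\omega)$, so $C$ is tame.

Every simple $C$-module has the form $V'_n(\omega')$. Each of these is a summand of some $V'_{M'}(\omega'')$, whose composition factors over $F_M$ have the form $V_M(\omega)$. So each of them belongs to $\Omega_C$. The resulting bijection $\Omega'\to\Omega_C$ is continuous, and hence a homeomorphism. $\lozenge$

\medskip
{\bf Claim 3.} $\G(E_{F_0},d_{F_0})\cong\G(E)$ and $\G(E_C,d_C)\cong\G(E')$, as graded groupoids.

\smallskip
Proof. We have $V_0(\omega)^+\cong V_1(\omega)$. So \eqref{eq:restrict} and Lemma~\ref{lem:corr}(ii) give $E_{F_0}\cong E$. Also $d_{F_0}=1$.

By \eqref{eq:compat}, $C^+=F'_{n+1}$. For $f\in F'_0$, put $z_m(f)=\sum_{|\mu|=m}s'_\mu fs'^*_\mu$. This element is central in $F'_m$, and acts on $V'_m(\omega')$ as the scalar $f(\omega')$. We have $z_{n+1}(f)h=hz_n(f)$ for all $h\in H_n$, and hence
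\[
z_{n+1}(f)=\sum_az_{n+1}(f)s_as_a^*=\sum_as_az_n(f)s_a^*.
\]
It follows that $z_{n+1}(f)$ acts on $V'_n(\omega')^+$ as the scalar $f(\omega')$. Thus $V'_n(\omega')^+\cong V'_{n+1}(\omega')$, and $E_C\cong E'$ as before.

Finally, $d_C(\omega')$ is the number of paths of length $n$ that end at $\omega'$. So $\G(E',d_C)\cong\G(E')$, by $n$ applications of the last statement of Lemma~\ref{lem:sse}. $\lozenge$
\medskip

Define $K_N=C$ and $K_{i-1}=K_i^-$ for $1\le i\le N$. These algebras are tame by Lemma~\ref{lem:tame}. They satisfy $F_0\subseteq K_i\subseteq F_i$, so $K_0=F_0$. By Claim~1 and \eqref{eq:compat}, $C^-\subseteq C$. The operation $K\mapsto K^-$ preserves inclusions, so $K_{i-1}\subseteq K_i$ for all $i$. Together with \eqref{eq:plusminus}, this gives
\[
K_{i-1}\subseteq K_i\subseteq K_{i-1}^+\subseteq K_i^+.
\]
Put $R_i=R(K_{i-1},K_i)$ and $S_i=R(K_i,K_{i-1}^+)$. By Lemmas~\ref{lem:corr} and~\ref{lem:plus},
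\[
E_{K_{i-1}}\cong R_iS_i,\qquad E_{K_i}\cong S_i\,R(K_{i-1}^+,K_i^+)\cong S_iR_i,\qquad d_{K_i}=d_{K_{i-1}}R_i.
\]
Lemma~\ref{lem:sse} now shows that the graded groupoids $\G(E_{K_i},d_{K_i})$, $0\le i\le N$, are all isomorphic. By Claim~3, the first is $\G(E)$ and the last is $\G(E')$.
\end{proof}

\begin{corollary}\label{cor:indep}
If two separated, finitely generated labelled spaces have graded isomorphic algebras over one field, then they have graded isomorphic algebras over every commutative ring.
\end{corollary}

\begin{proof}
Condition (iii) of Theorem~\ref{thm:rigid} does not involve the coefficients.
\end{proof}

\section{Isomorphisms from Clifford algebras}\label{sec:clifford}

In this section $\operatorname{char}k\ne2$. We will pass between two labelled spaces by way of algebras whose defining data is not diagonal.

Let $\Omega$ be a Stone space and $F_0=\Lc(\Omega,k)$. For a homomorphism $\pi:F_0\to M_m(F_0)$, let $L(\pi)$ be the universal algebra generated by $F_0$ and elements $s_i,s_i^*$, $1\le i\le m$, such that
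\[
s_i^*fs_j=\pi(f)_{ij}\quad(f\in F_0)\qquad\text{and}\qquad\sum_is_is_i^*=1.
\]
It is graded as before, and we grade matrix algebras over it entrywise.

Write $\pi\sim\pi'$ if $\pi'=w^{-1}\pi w$ for some $w\in GL_m(k)$. In this case a linear change of generators gives a graded isomorphism $L(\pi)\cong L(\pi')$. A list $\mathsf M=(\phi_a)$ of continuous self-maps of $\Omega$ defines a diagonal homomorphism $\pi_{\mathsf M}(f)=\operatorname{diag}(f\circ\phi_a)$. If the images of the maps cover $\Omega$, then \eqref{eq:rel} shows that $L(\pi_{\mathsf M})$ is the algebra of the labelled space defined by $\mathsf M$.

For $\pi:F_0\to M_m(F_0)$ and $\pi':F_0\to M_{m'}(F_0)$, define
\[
\pi*\pi'=(\mathrm{id}_{M_m(k)}\otimes\pi')\circ\pi:F_0\to M_{mm'}(F_0).
\]
This product is associative and, up to $\sim$, distributes over direct sums. The following lemma is the linear analogue of Lemma~\ref{lem:sse}.

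\begin{lemma}\label{lem:flip}
There is a graded isomorphism $L(\pi*\pi')\cong M_m(L(\pi'*\pi))$.
\end{lemma}

\begin{proof}
Denote the generators of $L=L(\pi*\pi')$ by $s_{(i,j)}$, and those of $L'=L(\pi'*\pi)$ by $s'_{(j,i)}$, where $i\le m$ and $j\le m'$. Define
\[
\Phi(f)=\pi(f),\qquad\Phi(s_{(i,j)})=\sum_pe_{ip}\,s'_{(j,p)},\qquad\Phi(s_{(i,j)}^*)=\sum_pe_{pi}\,s'^*_{(j,p)},
\]
where the $e_{ip}$ are the matrix units. The $(p,q)$ entry of $\Phi(s_{(i,j)}^*)\Phi(f)\Phi(s_{(i',j')})$ is
\[
s'^*_{(j,p)}\,\pi(f)_{ii'}\,s'_{(j',q)}=\pi\big(\pi'(\pi(f)_{ii'})_{jj'}\big)_{pq},
\]
and $\sum_{i,j}\Phi(s_{(i,j)})\Phi(s_{(i,j)}^*)=1$. So $\Phi$ defines a graded homomorphism $L\to M_m(L')$. In the same way we obtain $\Phi':L'\to M_{m'}(L)$.

On generators, the composite $M_m(\Phi')\circ\Phi$ agrees with the isomorphism
\[
L\to M_{mm'}(L),\qquad x\mapsto(s_I^*xs_J)_{I,J}.
\]
Hence $\Phi$ is injective and $M_m(\Phi')$ is surjective. By symmetry, $\Phi'$ is injective. So $M_m(\Phi')$ is bijective, and therefore $\Phi$ is bijective.
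\end{proof}

Fix matrices $\gamma_1,\ldots,\gamma_9\in M_{16}(k)$ such that
\[
\gamma_j^2=1\qquad\text{and}\qquad\gamma_i\gamma_j=-\gamma_j\gamma_i\quad(i\ne j).
\]
For instance, let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and take $X\otimes1$, $Z\otimes1$ and $XZ\otimes\ell_i$, where $\ell_1,\ldots,\ell_7\in M_8(\Z)$ are the left multiplications by the imaginary units of the octonions.

The Clifford algebra on eight generators is central simple of dimension $256$, so $\gamma_1,\ldots,\gamma_8$ generate $M_{16}(k)$. The product $\gamma_1\cdots\gamma_9$ commutes with them and has square $1$. It is therefore equal to $\pm1$.

\begin{lemma}\label{lem:spectrum}
Let $t$ be a permutation of $\{1,\ldots,9\}$. The involutions $\gamma_{t(j)}\otimes\gamma_j$, $1\le j\le9$, commute. Their joint eigenvalues are the $256$ vectors $\delta\in\{\pm1\}^9$ with $\prod_j\delta_j=\sgn t$, each with multiplicity one.
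\end{lemma}

\begin{proof}
Two of these operators anticommute in each tensor factor, so they commute. Their product is $(\sgn t)(\gamma_1\cdots\gamma_9)\otimes(\gamma_1\cdots\gamma_9)=\sgn t$. Conjugation by $1\otimes\gamma_i\gamma_j$ changes the signs of the $i$th and $j$th operators and fixes the others. So all $256$ admissible vectors occur with the same multiplicity, and the space has dimension $256$.
\end{proof}

For the rest of the paper, let
\[
O=\{1,\ldots,9\}\times\{\pm1\},\qquad\Omega=(O\times\N)\cup\{\infty\},
\]
where $\Omega$ is the one-point compactification of the discrete set $O\times\N$. We call $n$ the \emph{level} of the point $(j,\epsilon,n)$. For a permutation $t$ and $\delta\in\{\pm1\}^9$, let $g_{t,\delta}$ be the permutation of $O$ given by
\[
g_{t,\delta}(j,\epsilon)=(t(j),\delta_j\epsilon).
\]
If $\lambda:\N\to\N$ tends to infinity, we write $[t,\delta,\lambda]$ for the continuous self-map of $\Omega$ that fixes $\infty$ and sends $(o,n)$ to $(g_{t,\delta}(o),\lambda(n))$. We write $\mathbf 1=(1,\ldots,1)$.

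Let $\mathsf M$ be a finite list whose members are maps $[t,\mathbf1,\lambda]$ and constant maps with values in $O\times\N$. We form two new lists $\mathsf M^+$ and $\mathsf M^-$ as follows.
\begin{itemize}
\item In $\mathsf M^+$, replace $[t,\mathbf1,\lambda]$ by the $256$ maps $[t,\delta,\lambda]$ with $\prod_j\delta_j=1$.
\item In $\mathsf M^-$, replace $[t,\mathbf1,\lambda]$ by the $256$ maps $[t,\delta,\lambda]$ with $\prod_j\delta_j=\sgn t$.
\item In both, replace the constant map with value $(j,\epsilon,n)$ by $128$ copies of each of the two constant maps with values $(j,\pm1,n)$.
\end{itemize}

\begin{proposition}\label{prop:iso}
Suppose that $\operatorname{char}k\ne2$ and that each member of $\mathsf M$ is repeated $16$ times. Then $L(\pi_{\mathsf M^+})$ and $L(\pi_{\mathsf M^-})$ are graded isomorphic.
\end{proposition}

\begin{proof}
Define $u:F_0\to M_{16}(F_0)$ by
\[
u(f)(j,\epsilon,n)=\sum_{\eta=\pm1}f(j,\eta\epsilon,n)\,\frac{1+\eta\gamma_j}{2},\qquad u(f)(\infty)=f(\infty)\,1.
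\]
Since $f$ is constant near $\infty$, so is $u(f)$. The two matrices $(1\pm\gamma_j)/2$ are complementary idempotents, so $u$ is a homomorphism.

Let $\psi$ be the homomorphism $f\mapsto f\circ[t,\mathbf1,\lambda]$. For involutions $\gamma$ and $\gamma'$ we have
\[
\sum_{\eta'\eta''=\eta}\frac{1+\eta'\gamma}{2}\otimes\frac{1+\eta''\gamma'}{2}=\frac{1+\eta\,\gamma\otimes\gamma'}{2}.
\]
It follows that
\begin{align*}
(u*u*\psi)(f)(j,\epsilon,n)&=\sum_{\eta=\pm1}f(t(j),\eta\epsilon,\lambda(n))\,\frac{1+\eta\,\gamma_{t(j)}\otimes\gamma_{t(j)}}{2},\\
(u*\psi*u)(f)(j,\epsilon,n)&=\sum_{\eta=\pm1}f(t(j),\eta\epsilon,\lambda(n))\,\frac{1+\eta\,\gamma_{t(j)}\otimes\gamma_{j}}{2}.
\end{align*}
By Lemma~\ref{lem:spectrum}, each of these two homomorphisms is diagonal in a basis that does not depend on the point of $\Omega$. The diagonal entries are the functions $f\circ[t,\delta,\lambda]$, where $\prod_j\delta_j=1$ in the first case and $\prod_j\delta_j=\sgn t$ in the second.

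Now let $\psi$ come from the constant map with value $(j,\epsilon,n)$. Then both $(u*u*\psi)(f)$ and $(u*\psi*u)(f)$ are constant matrices. Up to $\sim$, each is diagonal with $128$ entries $f(j,1,n)$ and $128$ entries $f(j,-1,n)$, because $\gamma_j$ is conjugate to $-\gamma_j$.

We have shown that $u*u*\pi_{\mathsf M}\sim\pi_{\mathsf M^+}$ and $u*\pi_{\mathsf M}*u\sim\pi_{\mathsf M^-}$. Lemma~\ref{lem:flip}, with $\pi=u$ and $\pi'=u*\pi_{\mathsf M}$, gives
\[
L(\pi_{\mathsf M^+})\cong M_{16}(L(\pi_{\mathsf M^-})).
\]
Finally, let $\iota(f)=f\cdot1\in M_{16}(F_0)$. By the assumption on repetitions, $\pi_{\mathsf M^-}\sim\iota*\rho\sim\rho*\iota$ for some $\rho$. Lemma~\ref{lem:flip} then gives $L(\pi_{\mathsf M^-})\cong M_{16}(L(\pi_{\mathsf M^-}))$. All of these isomorphisms are graded.
\end{proof}

\section{Simple algebras that do not determine their groupoids}\label{sec:simple}

Let $h$ be the transposition $(1\ 2)$, and put $\lambda_+(n)=n+1$ and $\lambda_-(n)=\max(n-1,0)$. In this section, $\mathsf M$ consists of $16$ copies of each of the maps
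\[
[h,\mathbf1,\mathrm{id}],\qquad[\mathrm{id},\mathbf1,\lambda_+],\qquad[\mathrm{id},\mathbf1,\lambda_-],
\]
and $16$ copies of each of the $18$ constant maps with values at level $0$. The lists $\mathsf M^\pm$ contain bijections of $\Omega$, so they define labelled spaces. We denote their groupoids by $\G^\pm$.

\begin{theorem}\label{thm:simple}
The labelled spaces defined by $\mathsf M^+$ and $\mathsf M^-$ are finitely generated, and their algebras are simple over every field. These algebras are graded isomorphic over every field of characteristic different from two. However, $\G^+$ and $\G^-$ are not isomorphic as topological groupoids, even if the gradings are ignored.
\end{theorem}

\begin{proof}
The isomorphism is given by Proposition~\ref{prop:iso}. Taking preimages under $[\mathrm{id},\mathbf1,\lambda_-]$, we obtain all singletons of $O\times\N$ from those at level $0$ by Boolean operations. So both labelled spaces are finitely generated.

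We write an infinite path as $x=(a_1,\omega_1)(a_2,\omega_2)\cdots$, where $\omega_i=\phi_{a_{i+1}}(\omega_{i+1})$, and call $a_1a_2\cdots$ its label. The non-empty sets
\[
Z(\alpha,U)=\{x\mid a_1\cdots a_{|\alpha|}=\alpha,\ \omega_{|\alpha|}\in U\},
\]
with $\alpha$ a non-empty word and $U$ open, form a basis for the topology of the path space.

Each such $U$ contains a point $\omega\in O\times\N$. There is a word $\beta$ such that $\phi_\beta$ is constant with value $\omega$: compose a constant map with a power of $[\mathrm{id},\mathbf1,\lambda_+]$. For any path $y$, the path obtained by placing $\alpha\beta$ in front of $y$ lies in $Z(\alpha,U)$ and in the orbit of $y$. Hence $\G^\pm$ is minimal.

A finite path can be continued by any sequence of letters whose maps are bijective. So $Z(\alpha,U)$ contains a path whose label is not eventually periodic, and such a path has trivial isotropy. Since $\G^\pm$ is Hausdorff, it is effective. The Steinberg algebra of a minimal, effective, Hausdorff ample groupoid over a field is simple \cite[Corollary~4.6]{CEM}.

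It remains to distinguish the groupoids. Let $x$ be a unit with infinite cyclic isotropy group. A generator of this group defines the germ of a homeomorphism of the unit space that fixes $x$. Let $\Per(x)$ be the set of all $m\ge1$ such that $x$ is a limit of points $y\ne x$ of least period $m$ under this germ. This set does not depend on the choice of generator, is constant along orbits, and is preserved by isomorphisms of topological groupoids. Every unit of $\G^\pm$ with non-trivial isotropy is in the orbit of a periodic path.

So let $x$ have least period $p$ under $\sigma$, and put $c=a_1\cdots a_p$. The germ is that of $\sigma^p$, and $\phi_c(\omega_p)=\omega_p$. A path $y$ that is close enough to $x$ and satisfies $\sigma^{pm}y=y$ has label $c^\infty$. Such a path is determined by its $p$th vertex, which can be any fixed point of $\phi_c^m$ near $\omega_p$. Therefore $m\in\Per(x)$ if and only if points other than $\omega_p$ of least $\phi_c$-period $m$ accumulate at $\omega_p$.

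In particular, $\Per(x)$ is empty unless $\omega_p=\infty$. If $\omega_p=\infty$, then no letter of $c$ is constant, and
\[
\phi_c(o,n)=(g(o),n+l)\qquad\text{for all large $n$,}
\]
for some permutation $g$ of $O$ and some $l\in\Z$. If $l\ne0$, then $\Per(x)$ is empty. If $l=0$, then $\Per(x)$ is the set of cycle lengths of $g$.

The list $\mathsf M^-$ contains $[h,\delta,\mathrm{id}]$ with $\delta=(-1,1,\ldots,1)$. The permutation $g_{h,\delta}$ has one cycle of length four and fixes the other $14$ points. So $\G^-$ has a unit $x$ with $\Per(x)=\{1,4\}$.

For $\mathsf M^+$, every permutation $g$ that can occur has the form $g_{t,\delta}$ with $t\in\{\mathrm{id},h\}$ and $\prod_j\delta_j=1$, since these form a group. If such a $g$ has a cycle of length four, then $t=h$ and $\delta_1\delta_2=-1$. But then $\delta_j=-1$ for some $j\ge3$, and $g$ also has a cycle of length two. So $\G^+$ has no unit with $\Per(x)=\{1,4\}$.
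\end{proof}

\begin{remark}
The maps $[h,\delta,\mathrm{id}]$ all agree at $\infty$, but no two different ones agree on a neighbourhood of $\infty$. So these labelled spaces are not separated, and Theorem~\ref{thm:simple} shows that separation cannot be omitted from Theorem~\ref{thm:rigid}. It also shows that the condition on diagonals in \cite[Corollary~6.4]{BCGW} cannot be omitted, even for simple, finitely generated algebras and graded isomorphisms.
\end{remark}

\section{Dependence on the field}\label{sec:field}

In this section, $\mathsf M$ consists of $16$ copies of $[h,\mathbf1,\mathrm{id}]$, where $h=(1\ 2)$. Thus $\mathsf M^\pm$ consists of $16$ copies of each map $[h,\delta,\mathrm{id}]$ with $\prod_j\delta_j=\pm1$. Let $L_k^\pm$ be the algebras of the corresponding labelled spaces over $k$.

\begin{theorem}\label{thm:field}
If $\operatorname{char}k\ne2$, then $L_k^+$ and $L_k^-$ are graded isomorphic. If $\operatorname{char}k=2$, then they are not isomorphic as $k$-algebras, even if the gradings are ignored.
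\end{theorem}

The first statement is a case of Proposition~\ref{prop:iso}. Before proving the second, we describe the two algebras as bimodules over a Leavitt algebra.

Fix one of the two signs. Each letter $a$ acts on all levels by the same permutation $g_a$ of $O$. Let $G$ be the group generated by these permutations. Let $A$ be the Leavitt algebra generated by $s_a$ and $s_a^*$, with the relations $s_a^*s_b=\delta_{ab}$ and $\sum_as_as_a^*=1$. The alphabet has $4096$ letters for both signs, so we use the same algebra $A$ in both cases.

Besides its $\Z$-grading, $A$ has a $G$-grading with $\deg s_a=g_a$ and $\deg s_a^*=g_a^{-1}$. For a right $kG$-module $W$, we make $A\otimes W$ an $A$-bimodule by setting
\[
x'(x\otimes w)y=x'xy\otimes w\cdot\deg y
\]
for $G$-homogeneous $y$. The group $G$ acts on $F_0$ by $f\cdot g=f\circ g$. With the corresponding smash product, $A\otimes F_0$ satisfies the relations \eqref{eq:rel}. These relations also show that $L_k^\pm$ is spanned by $AF_0$. Hence $L_k^\pm\cong A\otimes F_0$.

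For an $A$-bimodule $B$, write $B^A=\{\xi\in B\mid x\xi=\xi x\text{ for all }x\in A\}$.

\begin{lemma}\label{lem:invariants}
For every $kG$-module $W$, we have $(A\otimes W)^A=1\otimes W^G$.
\end{lemma}

\begin{proof}
Let $\xi\in(A\otimes W)^A$. We may assume that $\xi$ is homogeneous of degree $d\in\Z$. For every word $\alpha$ we have $\xi=s_\alpha^*\xi s_\alpha$.

Suppose that $d\ge0$. Taking $\alpha$ long shows that $\xi=\sum_{|\mu|=d}s_\mu\otimes w_\mu$. If $d>0$, the equation $\xi s_a=s_a\xi$ forces every $\mu$ with $w_\mu\ne0$ to begin with $a$. This holds for all letters $a$, so $\xi=0$. The case $d<0$ is symmetric, with $s_a^*$ in place of $s_a$.

If $d=0$, then $\xi=1\otimes w$, and $\xi$ commutes with $A$ exactly when $w\cdot g_a=w$ for all $a$.
\end{proof}

Let $HH^1(A)$ be the space of derivations of $A$ modulo inner derivations. It classifies the bimodule extensions of $A$ by $A$. A homomorphism $\chi$ from $G$ to the additive group of $k$ defines a derivation $\partial_\chi(y)=\chi(\deg y)y$. It also defines a module $W_\chi$ with basis $v,w$, where
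\[
v\cdot g=v\qquad\text{and}\qquad w\cdot g=w+\chi(g)v.
\]
The class of the extension $A\otimes W_\chi$ is that of $\partial_\chi$. By Lemma~\ref{lem:invariants}, this extension splits only if $\chi=0$. So $\chi\mapsto[\partial_\chi]$ is an injective linear map into $HH^1(A)$.

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Let $\operatorname{char}k=2$. For either sign, the orbits of $G$ on $O$ are
\[
O_0=\{1,2\}\times\{\pm1\}\qquad\text{and}\qquad O_j=\{j\}\times\{\pm1\}\quad(3\le j\le9).
\]
Put $\Lambda=\{0,3,4,\ldots,9\}$ and $B_i^\pm=A\otimes k^{O_i}$ for $i\in\Lambda$. Define non-zero homomorphisms $\chi_i:G\to\mathbb F_2\subseteq k$ as follows: $\chi_0(g_{t,\delta})=1$ if and only if $\delta_1\delta_2=-1$, and for $j\ge3$, $\chi_j(g_{t,\delta})=1$ if and only if $\delta_j=-1$.

\medskip
{\bf Claim 1.} If $L_k^+\cong L_k^-$, then there is an automorphism $\theta$ of $A$ with the following property. Every $B_i^+$ is isomorphic to some $B_{i'}^-$ as a bimodule, compatibly with $\theta$, and every $B_{i'}^-$ occurs in this way.

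\smallskip
Proof. By Lemma~\ref{lem:invariants}, the centre of $L_k^\pm$ is $F_0^G$. Its minimal idempotents are the characteristic functions $e_{i,n}$ of the sets $O_i\times\{n\}$. They generate the ideal $I^\pm=A\otimes\{f\mid f(\infty)=0\}$, and $L_k^\pm/I^\pm=A$.

An isomorphism $\Phi:L_k^+\to L_k^-$ matches the minimal central idempotents bijectively. So it induces an automorphism $\theta$ of $A$, and $\Phi(x)-\theta(x)\in I^-$ for all $x\in A$. Each element of $I^-$ is killed by all but finitely many minimal central idempotents. Since $A$ is finitely generated, all but finitely many of these idempotents $e'$ satisfy
\[
e'\Phi(x)=e'\theta(x)\qquad\text{for all }x\in A.
\]
For such an $e'=\Phi(e)$, the map $\Phi:eL_k^+\to e'L_k^-$ is an isomorphism of bimodules compatible with $\theta$. Finally, $e_{i,n}L_k^\pm\cong B_i^\pm$ for each of the infinitely many values of $n$. $\lozenge$

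\medskip
{\bf Claim 2.} The line $k[\partial_{\chi_i}]\subseteq HH^1(A)$ is determined by the bimodule $B_i^\pm$, by a rule that does not depend on $i$ or on the sign.

\smallskip
Proof. For a bimodule $B$, define sub-bimodules by $B^{(0)}=0$ and
\[
B^{(l+1)}/B^{(l)}=A\cdot(B/B^{(l)})^A.
\]
If $B=A\otimes W$, then Lemma~\ref{lem:invariants} shows that $B^{(l)}=A\otimes W^{(l)}$, where $W^{(0)}=0$ and $W^{(l+1)}/W^{(l)}=(W/W^{(l)})^G$.

For $j\ge3$ we have $k^{O_j}\cong W_{\chi_j}$: take $v=1$, and let $w$ be the characteristic function of $\{\epsilon=-1\}$. So the series of $B_j^\pm$ has length two, and $B_j^\pm$ is an extension of $A$ by $A$ with class $[\partial_{\chi_j}]$.

Now let $W=k^{O_0}$, and again let $w$ be the characteristic function of $\{\epsilon=-1\}$. Let $W_1$ be the space of constant functions, let $W_2$ be the space of functions that depend only on the first coordinate, and put $W_3=W_2+kw$. The function $w\cdot g_{t,\delta}-w$ takes the value $1$ at $(j,\epsilon)$ if $\delta_j=-1$, and the value $0$ otherwise. Hence
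\[
W_3/W_1\cong W_{\chi_0}.
\]
Summing over $\epsilon$ identifies $W/W_2$ with the functions on $\{1,2\}$, which $G$ permutes transitively. So $(W/W_2)^G=W_3/W_2$. It follows that $(W/W_1)^G$ lies in $W_3/W_1$, and it equals $W_2/W_1$ because $\chi_0\ne0$. Also $W^G=W_1$. Thus $W^{(l)}=W_l$ for $l=1,2,3$, and the series of $B=B_0^\pm$ has length four. The subquotient $B^{(3)}/B^{(1)}$ is an extension of $A$ by $A$ with class $[\partial_{\chi_0}]$.

The rule is therefore to take $B$ if its series has length two, and $B^{(3)}/B^{(1)}$ if it has length four. The centre of $A$ is $k$, by Lemma~\ref{lem:invariants}. So the identifications of the two layers with $A$ are unique up to scalars, and the extension determines a line in $HH^1(A)$. $\lozenge$
\medskip

Suppose that $L_k^+\cong L_k^-$. By Claims~1 and~2, the linear automorphism of $HH^1(A)$ induced by $\theta$ maps the span of the classes $[\partial_{\chi_i}]$, $i\in\Lambda$, for one sign onto the corresponding span for the other. Since $\chi\mapsto[\partial_\chi]$ is injective, the eight homomorphisms $\chi_i$ span spaces of the same dimension for both signs.

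For the sign $+$, every generator of $G$ has $\prod_j\delta_j=1$. So $\sum_{i\in\Lambda}\chi_i=0$, and the dimension is at most seven. For the sign $-$, the vectors $(\chi_i(g_a))_{i\in\Lambda}$ run through all vectors in $\mathbb F_2^8$ with coordinate sum $1$. These span $\mathbb F_2^8$, so the dimension is eight. This is a contradiction.
\end{proof}

\begin{corollary}
There are two labelled spaces whose Leavitt labelled path algebras are graded isomorphic over $\mathbb Q$, but are not isomorphic as rings over $\mathbb F_2$ or over $\Z$.
\end{corollary}

\begin{proof}
Take the labelled spaces of Theorem~\ref{thm:field}. A ring isomorphism between algebras over $\mathbb F_2$ is $\mathbb F_2$-linear, and a ring isomorphism between the algebras over $\Z$ reduces modulo $2$ to one over $\mathbb F_2$.
\end{proof}

\end{document}
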